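# The Logic of Data Access and Data Exchanges: Completeness by Amalgamation and the Limits of Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short completeness proof for Baltag and Smets' Logic of Data Access $LDA$, which combines distributed knowledge with terms naming the least of the at most $N$ values that a group considers possible. The proof glues term structures along a tree, one at a time, and yields strong completeness for every vocabulary. We also treat the dynamic extension $LDAE$. The published theorems on these logics cannot be proved exactly as stated, because they are false in two respects. First, both logics are undecidable when there are at least three agents and a function symbol of positive arity. We prove them decidable in every other case. Second, the dynamic proof system lacks an axiom. We show that this axiom is underivable, and prove completeness and provable co-expressivity once it is added. Finally, we show that the finite model property holds exactly when there are at most two agents.

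## 1 Introduction

Much of what agents know concerns *values*: a password, a key, an entry in a database. Such knowledge may be partial, as when a key is narrowed down to a few candidates. It may also be spread over a group, whose members recover a value only by pooling their data.

The logic of knowing a value begins with Plaza [12]. Wang and Fan [14] axiomatized its conditional version, and Baltag and Smets [2] added groups and terms for hypothetical values. Their recent paper [3] combines this with general data-exchange events, in the style of Dynamic Epistemic Logic [1]. Its two main theorems state that a static logic $LDA$ and a dynamic logic $LDAE$ are completely axiomatized, provably co-expressive and decidable.

In this paper we give a simpler proof of the true parts of these theorems, and refute the rest. **Decidability fails in general, and the dynamic system of [3] is incomplete as printed.** We determine exactly the vocabularies for which decidability holds, and repair the dynamic system with one axiom. The static system needs no change.

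Like [3], we unravel a quasi-model into a tree, as is usual for distributed knowledge [6]. The simplification lies in the treatment of values. In [3], the only earlier proof known to us, values are classes of history–term pairs under a relation generated along paths. One must then analyse these paths, extend a partial order, check that the symbols are well defined, and prove four lemmas about minima. Here each node brings its own first-order structure, which is *amalgamated* with the structure built so far. Every value that is not shared with the parent node is new. Hence *if a group considers only finitely many values possible, it has a name for each*, and the case of minimization takes a few lines.

The tools are known. Amalgamation is classical [8], and it has been used to assemble data values in description logic [10] and in verification [4]. Duplicating states to obtain different values occurs in [14] and in H. Wang's tree construction [13], which concerns a decidable logic with successor but without distributed knowledge. Our undecidability proof is related to the copying of values between variables in [7], and to the undecidability of programs over uninterpreted functions [11]. The missing dynamic axiom is the counterpart of "Survival of Value" in [2]. Beyond textbook logic, the only result we use without proof is the undecidability of halting for register machines.

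## 2 Motivating Examples

**Example 1: functions must be shared.** The formula

$$v=\bot\ \wedge\ F(v)=\top\ \wedge\ \langle K_a\rangle\,(v=\bot\wedge F(v)=\bot)$$

is unsatisfiable, since it gives $F(\bot)$ two values. But the term $F(\bot)$ does not occur in it, and is absent from the finite closure used in [3]. Two states that interpret $F$ differently therefore yield a quasi-model in the sense of [3], although there is no model. So we will close our sets of terms under function symbols, which in general makes them infinite.

**Example 2: the line.** Take states $0,1,2,\dots$, with an atom $p$ true at the even ones. Agent $a$ cannot distinguish any two states. Agents $b$ and $c$ confuse only the indicated pairs:

$$0\ \overset{b}{\longleftrightarrow}\ 1\ \overset{c}{\longleftrightarrow}\ 2\ \overset{b}{\longleftrightarrow}\ 3\ \overset{c}{\longleftrightarrow}\ \cdots$$

At an even state, the group $\{a,b\}$ can name the next state's value of a variable $v$: it is the value that $v$ has if $\neg p$. At an odd state, $\{a,c\}$ can do likewise. Meanwhile $K_a$ ranges over the whole line. Three agents can thus describe an infinite computation, and this will show that no other finite closure can restore decidability.

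## 3 Syntax and Semantics of $LDA$ and $LDAE$

We recall the definitions of [3].

**Vocabularies and values.** A *vocabulary* consists of a finite set of agents, basic variables $v$, atoms $p$, predicate symbols $P$ (including $=$ and $\le$) and function symbols $F$ (including constants $\bot,\top$). A *group* is a non-empty set of agents. A *value domain* $\mathbf D$ is a first-order structure in which $=$ is identity and $\le$ is a total order with least element $\bot$ and greatest element $\top\ne\bot$. For $W\subseteq D$ and $N\ge1$, put

$$\min\nolimits_N W=\begin{cases}\top&\text{if }W=\emptyset,\\ \min W&\text{if }1\le|W|\le N,\\ \bot&\text{if }|W|>N.\end{cases}$$

**Syntax.** Terms and formulas, together called *expressions*, are given by

$$x::=v\ \big|\ F(\bar x)\ \big|\ (\varphi\to x\mid x)\ \big|\ \mu_Nx_A^\varphi\ \big|\ e(x),\qquad \varphi::=p\ \big|\ P\bar x\ \big|\ \varphi\to\varphi\ \big|\ K_A\varphi\ \big|\ [e]\varphi.$$

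Here $A$ is a group, $N\ge1$ is the *cutoff*, and $e$ is an *event*, that is, a point of an event model. An *event model* $\mathbf E$ is a finite set with an equivalence relation $\sim_a$ for each agent. Each of its points $e$ carries a formula $pre_e$, formulas $post_e(p)$, terms $post_e(v)$ and groups $\underline e(a)\ni a$, where $e\sim_af$ implies $\underline e(a)=\underline f(a)$. Put $\underline e(A)=\bigcup_{a\in A}\underline e(a)$.

All pre- and postconditions of $\mathbf E$ count as subexpressions of $[e]\varphi$ and $e(x)$, and the subexpression order is well-founded. The full language is $LDAE$. Its *static* fragment $LDA$ omits events.

**Semantics.** A *model* $\mathbf M$ over $\mathbf D$ is a set of states with equivalence relations $\sim_a$. Each state $s$ gives a value $s(v)\in D$ to each basic variable and a truth value to each atom. In models and event models, $\sim_A$ is $\bigcap_{a\in A}\sim_a$.

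Predicates, functions and implication are read as usual. The term $(\varphi\to x\mid y)$ has the value of $x$ if $\varphi$ holds, and that of $y$ otherwise. Further, $s\models K_A\varphi$ iff $w\models\varphi$ for all $w\sim_As$, and

$$s(\mu_Nx_A^\varphi)=\min\nolimits_N Val_s(x_A^\varphi),\qquad\text{where }Val_s(x_A^\varphi)=\{w(x):w\sim_As,\ w\models\varphi\}.$$

The *update* $\mathbf M\otimes\mathbf E$ has as states the pairs $(s,e)$ with $s\models pre_e$. At $(s,e)$, $p$ and $v$ take the values that $post_e(p)$ and $post_e(v)$ have at $s$. The relations satisfy, for single agents and hence for all groups,

$$(s,e)\sim_A(w,f)\quad\text{iff}\quad s\sim_{\underline e(A)}w\ \text{ and }\ e\sim_Af.\tag{1}$$

If $s\models pre_e$, then $[e]\varphi$ and $e(x)$ take at $s$ the values of $\varphi$ and $x$ at $(s,e)$. Otherwise $[e]\varphi$ is true and $e(x)$ has value $\top$. Validity and satisfiability refer to all models over all value domains.

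**Abbreviations.** Put $false:=(\top=\bot)$. The Boolean connectives, $<$, and the duals $\langle K_A\rangle$ and $\langle e\rangle$ are as usual. Put $K_A^\varphi\psi:=K_A(\varphi\to\psi)$, with dual $\langle K_A^\varphi\rangle$. For a finite set $Y$ of terms, $x\in Y$ is $\bigvee_{y\in Y}x=y$, and $\min Y$ is defined by cases. Finally, for $1\le i<N$:

$$1_N.x_A^\varphi:=\mu_Nx_A^\varphi,\qquad (i+1)_N.x_A^\varphi:=\mu_{N-1}\,x_A^{\varphi\,\wedge\,x>i_N.x_A^\varphi},$$

$$|x|_A^\varphi\le N\ :=\ K_A^\varphi\big(x\in\{1_N.x_A^\varphi,\dots,N_N.x_A^\varphi\}\big).$$

The negation of the last formula is written $|x|_A^\varphi>N$.

**Locality.** The *location* $\mathcal L(\alpha)$ of an expression is a set of agents, possibly together with an extra symbol $\epsilon$. Atoms and basic variables have location $\{\epsilon\}$, while $K_A\varphi$ and $\mu_Nx_A^\varphi$ have location $A$. The other static constructors take the union of their arguments' locations. Both $[e]\alpha$ and $e(\alpha)$ have location $\mathcal L(pre_e)\cup\underline e(\mathcal L(\alpha))$. We read this as retaining $\epsilon$ when $\epsilon\in\mathcal L(\alpha)$, as soundness requires. Call $\alpha$ *$A$-local* if $\mathcal L(\alpha)\subseteq A$.

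**Proposition 1** (*Preservation*). If $\alpha$ is $A$-local and $s\sim_Aw$, then $\alpha$ has the same value at $s$ and $w$.

*Proof.* Use induction on $\alpha$, for all models at once, allowing $A=\emptyset$ with $\sim_\emptyset$ universal. The static cases are immediate. For $[e]\beta$ and $e(\beta)$, the precondition has the same truth value at $s$ and $w$. If it is false, we are done. If it is true, then $(s,e)\sim_{\mathcal L(\beta)}(w,e)$ by (1), and the induction hypothesis applies. ∎

**Lemma 2** (*Enumeration*). Let $W=Val_s(x_A^\varphi)$ have at most $N$ elements. Then at $s$ the term $i_N.x_A^\varphi$ denotes the $i$-th element of $W$ if $i\le|W|$, and $\top$ otherwise.

*Proof.* Use induction on $i$. By Preservation, $(i+1)_N.x_A^\varphi$ denotes $\min_{N-1}$ of the set of elements of $W$ above the value of $i_N.x_A^\varphi$. This set has at most $N-1$ elements. ∎

## 4 Axiomatization and Decidability

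Table 1 gives the static system $\mathbf{LDA}$ of [3].

| | |
|---|---|
| **(I)** | Classical propositional logic, with $false$ as falsum |
| **(II)** | **Equality and order** |
| Indiscernibility | $\bar x=\bar y\to(P\bar x\bar z\leftrightarrow P\bar y\bar z)$ |
| Functionality | $\bar x=\bar y\to F(\bar x)=F(\bar y)$ |
| Definition by Cases | $\varphi\to x=(\varphi\to x\mid y)$, and $\neg\varphi\to y=(\varphi\to x\mid y)$ |
| Order | transitivity, antisymmetry and totality of $\le$; $\ \bot\le x\le\top$; $\ \top\ne\bot$ |
| **(III)** | **Knowledge** |
| Necessitation | from $\varphi$ infer $K_A\varphi$ |
| Distribution | $K_A(\varphi\to\psi)\to(K_A\varphi\to K_A\psi)$ |
| Veracity | $K_A\varphi\to\varphi$ |
| Local Knowledge | $\varphi\to K_A\varphi$, for $A$-local $\varphi$ |
| **(IV)** | **Minimum**, where $m=\mu_Nx_A^\varphi$ |
| Lower Bound | $\varphi\to m\le x$ |
| Trivial Minimum | $K_A\neg\varphi\to m=\top$ |
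| Undefined Minimum | $\lvert x\rvert_A^\varphi>N\to m=\bot$ |
| Reaching the Minimum | $\varphi\wedge K_A^\varphi(x\in Y)\to\langle K_A^\varphi\rangle(m=x)$, for $Y$ a set of at most $N$ $A$-local terms |

*Table 1: The system $\mathbf{LDA}$.*

A system is *strongly complete* if every consistent set of formulas is satisfiable. In statements about algorithms, the vocabulary is effectively given and has infinitely many atoms and basic variables. Events are then finite objects: all but finitely many postconditions are identities.

**Theorem 3** (*The static logic*).

- **(a)** For every vocabulary, $\mathbf{LDA}$ is sound and strongly complete.
- **(b)** $LDA$ is decidable if there is no function symbol of positive arity, or if there are at most two agents.
- **(c)** In every other case, $LDA$ is undecidable.

*Proof of soundness.* Groups (I)–(III) are standard, with Local Knowledge given by Preservation. Lower Bound and Trivial Minimum follow from the definition of $\min_N$. If $|x|_A^\varphi>N$ holds, then by Lemma 2 and Preservation there are more than $N$ possible values, so $m$ denotes $\bot$. Under the premises of Reaching the Minimum, Preservation shows that there are between $1$ and $N$ possible values. So $m$ denotes one of them, throughout the $\sim_A$-class. The remaining claims are proved in Section 5. ∎

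The system $\mathbf{LDAE}$ of [3] consists of Table 1, over the full language, together with Table 2. In the last axiom, $f$ ranges over the events with $f\sim_Ae$, and

$$B=\underline e(A),\qquad Z=\{i_N.f(x)_B^{\langle f\rangle\varphi}:f\sim_Ae,\ 1\le i\le N\},$$

$$\Diamond z:=\Big(z=\top\to\bigvee_f\langle K_B^{\langle f\rangle\varphi}\rangle\,f(x)=\top\Big),\qquad \kappa:=\bigvee_{Y\subseteq Z,\ |Y|\le N}\ \bigwedge_{z\in Z}(\Diamond z\to z\in Y).$$

| | |
|---|---|
| $[e]$-Necessitation | from $\varphi$ infer $[e]\varphi$ |
| Change of Facts | $[e]p\leftrightarrow(pre_e\to post_e(p))$ |
| Change of Properties | $[e]P\bar x\leftrightarrow(pre_e\to P\,e(\bar x))$ |
| Distributivity | $[e](\varphi\to\psi)\leftrightarrow([e]\varphi\to[e]\psi)$ |
| Knowledge Update | $[e]K_A\varphi\leftrightarrow(pre_e\to\bigwedge_{f\sim_Ae}K_{\underline e(A)}[f]\varphi)$ |
| Basic Value Change | $e(v)=(pre_e\to post_e(v)\mid\top)$ |
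| Functional Change | $e(F(\bar x))=(pre_e\to F(e(\bar x))\mid\top)$ |
| Change of Cases | $e(\varphi\to x\mid y)=([e]\varphi\to e(x)\mid e(y))$ |
| Cutoff-Min. Change | $e(\mu_Nx_A^\varphi)=\big(pre_e\to(\kappa\to\min\{\mu_Nf(x)_B^{\langle f\rangle\varphi}\}_f\mid\bot)\mid\top\big)$ |

*Table 2: The reduction axioms and rule of $\mathbf{LDAE}$.*

Let $\mathbf{LDAE}^+$ be $\mathbf{LDAE}$ with the additional axiom

$$\text{(Failed Event)}\qquad\neg pre_e\to e(x)=\top.$$

**Theorem 4** (*The dynamic logic*).

- **(a)** $\mathbf{LDAE}^+$ is sound and strongly complete, and proves every formula equivalent to a static one. Thus $LDAE$ and $LDA$ are co-expressive, and they are decidable for the same vocabularies.
- **(b)** $\mathbf{LDAE}$ proves every valid formula in which all subterms $e(x)$ have static $x$. It does not prove every valid formula.

*Proof of soundness.* The argument for Table 1 is unchanged. All dynamic axioms but one follow directly from the semantics and (1). The exception is Cutoff-Min. Change, whose two sides denote $\top$ if $pre_e$ fails.

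So let $s\models pre_e$, and put $W=Val_{(s,e)}(x_A^\varphi)$ and $W_f=Val_s(f(x)_B^{\langle f\rangle\varphi})$. By (1), $W=\bigcup_fW_f$. If some $W_f$ has more than $N$ elements, both sides denote $\bot$. Otherwise, by Lemma 2, the terms of $Z$ denote the elements of $W$ and possibly $\top$, and $\Diamond z$ says that the value of $z$ lies in $W$. So $\kappa$ says that $|W|\le N$. If $\kappa$ fails, both sides denote $\bot$. If it holds, both denote $\min_NW=\min_f\min_NW_f$. The remaining claims are proved in Section 6. ∎

## 5 Completeness and Decidability Proofs for $LDA$

All expressions in this section are static.

**Closure.** A set $T$ of terms is *closed* if:

1. it contains every term occurring in any of its members;
2. it is closed under the function symbols, and so contains the constants;
3. with $\mu_Nx_A^\varphi$ it contains all the terms $i_N.x_A^\varphi$.

A *data axiom over $T$* is an instance of (II) or (IV) all of whose terms lie in $T$. Fix a closed $T$ and a set $\Gamma$ of formulas whose terms lie in $T$. Let $\Sigma$ consist of all formulas that occur, possibly inside terms, in $\Gamma$, in an atomic formula over $T$, or in a data axiom over $T$.

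**Quasi-models.** For $t,u\subseteq\Sigma$, write $t\approx_Au$ if $t$ and $u$ contain the same $A$-local formulas. A *quasi-model* is a set $Q$ of subsets of $\Sigma$, called *types*, such that each $t\in Q$ satisfies:

- **(Q1)** $false\notin t$, and for $(\varphi\to\psi)\in\Sigma$: $(\varphi\to\psi)\in t$ iff $\varphi\notin t$ or $\psi\in t$;
- **(Q2)** $t$ contains all data axioms over $T$;
- **(Q3)** for $K_A\varphi\in\Sigma$: $K_A\varphi\in t$ iff $\varphi\in u$ for all $u\in Q$ with $u\approx_At$.

**Lemma 5.** If $\Gamma$ is consistent, then it is contained in a type of some quasi-model.

*Proof.* Let $Q=\{\Delta\cap\Sigma:\Delta\text{ maximally consistent}\}$. Some member contains $\Gamma$, and (Q1) and (Q2) are clear. The forward direction of (Q3) holds by Veracity, because $K_A\varphi$ is $A$-local.

Conversely, let $K_A\varphi\notin\Delta$, and let $\Delta_A$ be the set of $A$-local formulas in $\Delta$. If $\Delta_A\cup\{\neg\varphi\}$ were inconsistent, then $\vdash\delta\to\varphi$ for some $\delta\in\Delta_A$. Hence $\vdash K_A\delta\to K_A\varphi$, and Local Knowledge would put $K_A\varphi$ in $\Delta$. So this set has a maximally consistent extension $\Delta'$, which omits $\varphi$. Since $A$-local formulas are closed under negation, $\Delta'$ agrees with $\Delta$ on all of them. ∎

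**Proposition 6.** Every type $t_0$ of a quasi-model $Q$ is satisfiable.

We prove this by building a tree, and then giving it values.

**The tree of histories.** A *history* is a finite sequence $h=(t_0,A_1,t_1,\dots,A_n,t_n)$ of types in $Q$ and groups, with $t_{i-1}\approx_{A_i}t_i$. Put $last(h)=t_n$. The histories form a tree $H$, in which the edge from $g$ to $(g,A,u)$ has label $A$.

Let $h\sim_ag$ if every label on the path between $h$ and $g$ contains $a$. Paths are unique, so $h\sim_Ag$ iff every such label includes $A$. Therefore $h\sim_Ag$ implies $last(h)\approx_Alast(g)$. Conversely, each $u\approx_Alast(h)$ is the last type of $(h,A,u)\sim_Ah$. So for $K_A\varphi\in\Sigma$, (Q3) becomes

$$K_A\varphi\in last(h)\quad\text{iff}\quad\varphi\in last(g)\text{ for all }g\sim_Ah.\tag{K}$$

**Local value domains.** For a type $t$, the relation "$(x=y)\in t$" on $T$ is reflexive by totality and antisymmetry. By Indiscernibility and Functionality it is a congruence. Its classes $[x]_t$ form a value domain $\mathbf D_t$, in which $F([\bar x]_t)=[F(\bar x)]_t$, and $P([\bar x]_t)$ holds iff $P\bar x\in t$.

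The classes of $A$-local terms form a substructure $\mathbf D_t^A$, since such terms are closed under function symbols. Atomic formulas over these terms are $A$-local. Hence, *if $t\approx_Au$, then $[y]_t\mapsto[y]_u$ (for $A$-local $y$) is an isomorphism from $\mathbf D_t^A$ to $\mathbf D_u^A$.*

**Lemma 7** (*Amalgamation*). Let $\mathbf D_1,\mathbf D_2$ be value domains whose intersection $C$ is a common substructure. Then $D_1\cup D_2$ carries a value domain with both as substructures.

*Proof.* For each symbol other than $=$ and $\le$, take the union of its two interpretations, and let functions send the remaining tuples to $\bot$. Each element $d\notin C$ determines a cut $\{c\in C:c<d\}$ of $C$. At every cut, insert first the elements of $D_1\setminus C$ that determine it and then those of $D_2\setminus C$, each in their own order. This gives a total order extending both, with endpoints $\bot,\top\in C$. ∎

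**Lemma 8** (*Value Lemma*). There are a value domain $\mathbf D$ and embeddings $\mathbf D_{last(h)}\to\mathbf D$ for $h\in H$, written $[x]_{last(h)}\mapsto h[x]$, such that:

- **(V1)** if $h\sim_Ag$ and $y\in T$ is $A$-local, then $h[y]=g[y]$;
- **(V2)** if $h=(g,A,u)$ and $u$ contains no equation $x=y$ with $y$ $A$-local, then $h[x]\ne k[x]$ for every ancestor $k\neq h$ of $h$.

*Proof.* Well-order $H$ so that shorter histories come first. We build a chain of value domains, starting with $\mathbf D_{t_0}$ and taking unions at limits and at the end. When we reach $h=(g,A,u)$, the domain built so far contains a copy of $\mathbf D_{last(g)}^A\cong\mathbf D_u^A$. Take a copy of $\mathbf D_u$ in which $[y]_u$ is $g[y]$ for every $A$-local $y$, and all other elements are new. Apply Lemma 7. This secures (V2), and it secures (V1) along each edge, hence along paths. ∎

**The model.** Take the states $H$, the relations $\sim_a$ and the domain $\mathbf D$. Let $p$ be true at $h$ iff $p\in last(h)$. Give a basic variable $v$ the value $h[v]$ if $v\in T$, and $\bot$ otherwise.

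**Lemma 9** (*Truth Lemma*). For all $h\in H$, $\varphi\in\Sigma$ and $x\in T$: $\ h\models\varphi$ iff $\varphi\in last(h)$, and $h(x)=h[x]$.

*Proof.* Use simultaneous induction on formulas and terms. Atoms and basic variables hold by definition. The cases $P\bar x$ and $F(\bar x)$ hold because $\mathbf D_{last(h)}$ is embedded in $\mathbf D$. Implications, case terms and $K_A\varphi$ follow from (Q1), Definition by Cases and (K), respectively.

There remains $m=\mu_Nx_A^\varphi$. By the induction hypothesis, $h(m)=\min_NW$, where

$$W=\{g[x]:g\sim_Ah,\ \varphi\in last(g)\}.$$

*Case 1: $W=\emptyset$.* By (K), $K_A\neg\varphi\in last(h)$. Trivial Minimum gives $h[m]=\top$.

*Case 2: $|W|>N$.* If $|x|_A^\varphi\le N$ belonged to $last(h)$, then by (K) and (V1) every element of $W$ would be among the $N$ values $h[i_N.x_A^\varphi]$. So its negation belongs to $last(h)$, and Undefined Minimum gives $h[m]=\bot$.

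*Case 3: $1\le|W|\le N$.* Let $g\sim_Ah$ and $\varphi\in u=last(g)$. Then $u$ contains an equation $x=y$ with $y$ $A$-local. Otherwise, by (V2), the histories

$$(g,A,u),\quad(g,A,u,A,u),\quad\dots$$

would contribute infinitely many values to $W$. By (V1), $g[x]=g[y]=h[y]$.

Choosing one such $y$ for each element of $W$, we get a set $Y\subseteq T$ of at most $N$ $A$-local terms. By (V1) and (K), $K_A^\varphi(x\in Y)$ belongs to $last(g)$ for all $g\sim_Ah$. Apply Reaching the Minimum at one such $g$ with $\varphi\in last(g)$. By (K), there is $k\sim_Ah$ with $\varphi$ and $m=x$ in $last(k)$. Hence $h[m]=k[m]=k[x]\in W$.

Finally, Lower Bound gives $h[m]=g[m]\le g[x]$ for every $g$ contributing to $W$. So $h[m]=\min W$. ∎

The root of the tree satisfies $t_0$, which proves Proposition 6.

***Proof of Theorem 3(a).*** Given a consistent $\Gamma$, let $T$ be the set of all terms, and apply Lemma 5 and Proposition 6. ∎

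***Proof of Theorem 3(b), without functions of positive arity.*** Given $\varphi_0$, discard the non-logical symbols that do not occur in it, and put $\Gamma=\{\varphi_0\}$. The least closed set $T$ containing its terms is finite and computable. Indeed, apart from constants, only clause 3 adds terms. For a term with cutoff $N$ it adds $N-1$ terms with cutoff $N-1$, and no further subterms, so the process stops.

Thus $\Sigma$ is finite and computable. By soundness, Lemma 5 and Proposition 6, $\varphi_0$ is satisfiable iff it belongs to a type of some quasi-model. There are finitely many candidates to check. ∎

**Two agents.** Here the standard method of selecting witnesses applies, even with function symbols.

**Proposition 10.** With at most two agents, every satisfiable formula has a model with finitely many states and values.

*Proof.* Let $s_0\models\varphi_0$ in $\mathbf M$. The *depth* of an expression is its nesting depth of $K$ and $\mu$. Let $d$ be the depth of $\varphi_0$. For each group $A$ and each $\sim_A$-class $C$, choose finitely many *$A$-witnesses* in $C$:

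- for each subformula $K_A\psi$ of $\varphi_0$ that is false on $C$, a state refuting $\psi$;
- for each subterm $\mu_Nx_A^\psi$ of $\varphi_0$, $\psi$-states realizing all possible values of $x$, or $N+1$ of them if there are more than $N$.

These expressions keep their values if $C$ is replaced by any subset containing the witnesses.

The *level* of a sequence $(s_0,A_1,s_1,\dots,A_n,s_n)$ is its number of singleton labels. Consider the tree of sequences of level at most $d$ in which $s_i$ is an $A_i$-witness in the class of $s_{i-1}$, and $A_{i+1}\not\subseteq A_i$. Singleton labels alternate, and a two-element label can only come last, so the tree is finite. Define $\sim_a$ on it as before, and copy each node's valuation from its last state.

We claim that a subexpression $\alpha$ of $\varphi_0$ of depth $k$ has the same value at $h$ as at $last(h)$, whenever $level(h)+k\le d$. In the induction on $\alpha$, only $K_A\psi$ and $\mu_Nx_A^\psi$ need an argument.

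Let $g$ be the shortest node in the $\sim_A$-class of $h$. Its last label, if any, does not include $A$, and $level(g)\le level(h)<d$. So $(g,A,w)$ is a node for every $A$-witness $w$ in the class $C$ of $last(h)$. The last states of the class of $h$ therefore form a subset of $C$ containing the witnesses. Each node in this class extends $g$ by labels including $A$, at most one of which is a singleton. So its level is at most $level(h)+1$, and the induction hypothesis applies to the arguments of $\alpha$ throughout the class. The claim follows, and the root satisfies $\varphi_0$.

Finally, keep only $\bot$, $\top$ and the values that subterms of $\varphi_0$ take on the tree. Reset to $\bot$ any value of a function or basic variable outside this finite set. No subexpression of $\varphi_0$ changes its value. ∎

***Proof of Theorem 3(b), for at most two agents.*** Search in parallel for a finite model of $\varphi_0$ and for a proof of $\neg\varphi_0$. By Proposition 10 and Theorem 3(a), exactly one search succeeds. ∎

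**Three agents.** Fix distinct agents $a,b,c$, an atom $p$ and basic variables $v_0,\dots,v_k$. With $B=\{a,b\}$ and $C=\{a,c\}$, put

$$y_i:=\mu_1(v_i)_B^{\neg p},\qquad z_i:=\mu_1(v_i)_C^{p},\qquad v_i^+:=(p\to y_i\mid z_i),$$

$$\sigma:=\Big(p\to\langle K_B\rangle\bigwedge_iv_i=y_i\Big)\wedge\Big(\neg p\to\langle K_C\rangle\bigwedge_iv_i=z_i\Big).$$

We use two facts. The first follows from Preservation, and the second by inspection.

- **(S1)** In any model, if $s\models\sigma$, then some $w\sim_as$ has $w(v_i)=s(v_i^+)$ for all $i$.
- **(S2)** On the line of Example 2, with any values of the variables, $\sigma$ holds everywhere, and the value of $v_i^+$ at $n$ is that of $v_i$ at $n+1$.

**Corollary 11.** The finite model property holds iff there are at most two agents.

*Proof.* With three agents, take $k=0$. By (S2), $K_a(\sigma\wedge v_0<v_0^+)$ is satisfiable. By (S1), $v_0$ takes infinitely many values in each of its models. The other direction is Proposition 10. ∎

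***Proof of Theorem 3(c).*** A *register program* is a list $I_0,\dots,I_{\ell-1}$ of instructions on registers $r_1,\dots,r_k$, of the forms

$$r_i:=0,\qquad r_i:=r_i+1,\qquad r_i:=r_j,\qquad\text{if }r_i=r_j\text{ go to }q'\quad(q'\le\ell).$$

It starts at $I_0$ with all registers $0$, and halts when its instruction counter reaches $\ell$. Whether a given program halts is undecidable [5].

By repeating an argument, we may treat the given function symbol $F$ as unary. Let $\hat n$ be the numeral $F^n(\bot)$, which has the same value at all states. We store the counter in $v_0$ and the register $r_i$ in $v_i$.

Let $\tau_q$ be the conjunction of the following equations, which describe $I_q$. For the assigned register, $v_i^+$ equals $\bot$, $F(v_i)$ or $v_j$, as appropriate. For the other registers, $v_i^+=v_i$. For the counter, $v_0^+=\widehat{q+1}$, except that for a jump $v_0^+=(v_i=v_j\to\widehat{q'}\mid\widehat{q+1})$. Put

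$$\psi:=\bigwedge_{i\le k}v_i=\bot\ \wedge\ \bigwedge_{q<\ell}\hat q<\widehat{q+1}\ \wedge\ K_a\Big(\sigma\wedge\bigwedge_{i\le k}v_i<F(v_i)\wedge\bigvee_{q<\ell}(v_0=\hat q\wedge\tau_q)\Big).$$

We show that $\psi$ is satisfiable iff the program runs forever.

If it runs forever, take the line over $\mathbb N\cup\{\infty\}$, with $F$ the successor function and $F(\infty)=\infty$. Store the $n$-th configuration at state $n$. By (S2), $\psi$ holds at $0$.

Conversely, let $s\models\psi$. We prove by induction on $n$ that the run has an $n$-th configuration $(q,r_1,\dots,r_k)$, that its numerals are stored at some $w\sim_as$, and that $\hat0<\dots<\hat M$ holds for some $M\ge\ell,r_1,\dots,r_k$.

For $n=0$, take $w=s$ and $M=\ell$. For the step, the numerals up to $M$ have distinct values. So the disjunction in $\psi$ forces $q<\ell$ and $w\models\tau_q$, and any equality test in $\tau_q$ is answered correctly. Thus the terms $v_i^+$ denote at $w$ the next configuration, and (S1) gives a state storing it. If $r_i$ increases from $M$ to $M+1$, then $v_i<F(v_i)$ at $w$ extends the chain of numerals. Hence the program never halts. ∎

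## 6 Completeness and Decidability Proofs for $LDAE$

We follow the usual inside-out reduction, as does [3]. Write $\alpha\equiv\beta$ if $\vdash\alpha\leftrightarrow\beta$ (for formulas) or $\vdash\alpha=\beta$ (for terms). An expression is *reducible* if it is $\equiv$ to a static one.

**Lemma 12** (*Replacement*). In both $\mathbf{LDAE}$ and $\mathbf{LDAE}^+$, the static constructors and $[e]$ respect $\equiv$. In $\mathbf{LDAE}^+$, so does $e(\cdot)$.

*Proof.* For predicates, functions, case terms and implication, use (I) and (II). For $K_A$ and $[e]$, use necessitation and distribution. If $x\equiv y$, then $\vdash[e](x=y)$, so $\vdash pre_e\to e(x)=e(y)$. Failed Event covers the case $\neg pre_e$.

Now let $x\equiv y$ and $\varphi\equiv\psi$, and put $m=\mu_Nx_A^\varphi$ and $m'=\mu_Ny_A^\psi$. By symmetry it suffices to derive $m'\le m$. We reason by cases inside the system. If $K_A\neg\varphi$, then $m=\top$. If $|y|_A^\psi>N$, then $m'=\bot$.

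Otherwise we have $\langle K_A\rangle\varphi$ and $K_A^\varphi(x\in Y)$, where $Y=\{i_N.y_A^\psi:1\le i\le N\}$. Local Knowledge and Reaching the Minimum give $\langle K_A\rangle\langle K_A\rangle(\varphi\wedge m=x)$. Lower Bound for $m'$ then gives $\langle K_A\rangle\langle K_A\rangle(m'\le m)$. Since $m'\le m$ is $A$-local, the contrapositive of Local Knowledge removes both diamonds. ∎

**Lemma 13** (*Reduction*). Every expression is effectively reducible in $\mathbf{LDAE}^+$. If all its subterms $e(x)$ have static $x$, it is reducible in $\mathbf{LDAE}$.

*Proof.* Use induction on expressions. Replacement handles the static constructors. For $[e]\beta$ or $e(\beta)$, the induction hypothesis makes all pre- and postconditions of the event model reducible. With Replacement, it also lets us assume that $\beta$ is static. Failed Event is needed only here, and only when $\beta$ is a non-static term.

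Now use a second induction on the static $\beta$, for all events $f$ of this event model at once. Table 2 rewrites $[f]\beta$ or $f(\beta)$ as a static combination of preconditions, postconditions, and expressions $[g]\gamma$, $g(\gamma)$ or $[g]\neg\gamma$, where $\gamma$ is a proper subexpression of $\beta$. We have $[g]\neg\gamma\equiv([g]\gamma\to[g]false)$, and $[g]false$ is reducible by Change of Properties and Functional Change. So all these components are reducible, and Replacement finishes the proof. ∎

***Proof of Theorem 4.*** The static equivalents of an $\mathbf{LDAE}^+$-consistent set form an $\mathbf{LDA}$-consistent set. By Theorem 3(a) they hold at some state, and by soundness so does the original set. The reduction is effective and stays within the vocabulary, so the two logics are decidable in the same cases. This proves (a). The first claim of (b) follows in the same way from the second part of Lemma 13.

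For the incompleteness of $\mathbf{LDAE}$, change one semantic clause. Where $pre_e$ fails, let $e(x)$ denote $j(x)$, defined by

$$j(f(y))=\bot\ \text{ for events }f,\qquad j(\varphi\to y\mid z)=j(y),\qquad j(x)=\top\ \text{ otherwise}.$$

The proof of Preservation is unchanged, so Table 1 remains sound. So does Table 2 at states satisfying $pre_e$, since the sets $W_f$ involve $f(x)$ only where $pre_f$ holds.

Where $pre_e$ fails, the axioms for formulas hold as before. Both sides of Change of Cases denote $j(x)$, and both sides of the other three term axioms denote $\top$. The rules still preserve validity.

Hence every theorem of $\mathbf{LDAE}$ is valid in the altered semantics. But if $pre_e$ is $false$, the valid formula $e(e(\top))=\top$ is false everywhere in that semantics. So it is unprovable. The two semantics agree on static formulas, so it is not provably equivalent to a static formula either. ∎

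## 7 Conclusions and Future Work

Completeness for $LDA$ needs only unravelling and the amalgamation of ordered structures. The same construction decides the logic when the vocabulary has no functions of positive arity. With such functions, the boundary of decidability lies between two and three agents. Corollary 11 also settles the question about finite models raised in [3].

We have not determined the complexity of the decidable cases, nor treated common knowledge. The logic of [2] also has function symbols and distributed knowledge, so its decidability claim deserves to be re-examined in the light of Theorem 3(c). It would also be useful to find restrictions on function terms that keep three-agent reasoning decidable, perhaps along the lines of [9, 11].
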